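# Kracht's theorem beyond minimal valuations, and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kracht described the first-order correspondents of Sahlqvist formulas, and Kikot did the same for generalized Sahlqvist formulas. We prove a theorem of this kind for a strictly larger class, in which an existentially quantified variable may be compared with any variable reached from it by universal quantifiers. The corresponding modal formulas are canonical and effectively computable, although in general no method based on definable valuations can reach them. We then show that no theorem of this kind is complete. Already for one binary relation, modal definability of first-order formulas is many-one equivalent to validity in full second-order logic. No recursively enumerable, or even analytical, class of formulas describes the correspondents of canonical modal formulas.

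## 1. Introduction

Kracht's theorem [16] reads the Sahlqvist theorem backwards: it recognizes from the shape of a first-order condition that the condition has a canonical modal equivalent. Kikot [14] extended it to the generalized Sahlqvist, or monadic inductive, formulas of Goranko and Vakarelov [10]. Inverse correspondence has since been carried over to distributive and general lattice-based logics [7, 19]. In these works the modal side still consists of inductive formulas. For minimal rooted existential conjunctive conditions, nothing more is modally definable [15].

Two other lines of work bear on how far one can go. The first treats conditions outside these classes by replacing points with colours. It began with Hughes [13], was continued by Balbiani, Shapirovsky and Shehtman [1], and was put in general form by Hodkinson [12]. It yields infinite axiomatizations, which need not define the original condition. Sometimes finitely many axioms suffice. As recalled at the end of [14], it is shown in [1] that this happens for

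$$\exists y\,(xRy\land \forall z\,(yRz\to z=y)).\tag{1}$$

The second line is negative. Modal definability of first-order formulas is undecidable by Chagrova's theorem [6], and preservation under ultrafilter extensions is not recursively enumerable [5]. Neither fact excludes a complete Kracht theorem, that is, a decidable class of formulas which captures the modally definable ones *up to equivalence*.

We obtain one result in each direction. Theorem 10 extends Kikot's theorem to *chromatic* Kracht and Sahlqvist formulas, of which (1) is the simplest instance outside his class. The extension is strict (Proposition 12), and the equalities that we admit below an existential quantifier are the only ones that can be admitted in general (Proposition 13). Theorem 14 and Corollary 18 show that there is no complete Kracht theorem, with or without canonicity, and determine the exact complexity of modal definability.

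Several tools are borrowed. The binder $\downarrow$ comes from hybrid logic, and its replacement by finitely many letters follows [1, 12, 13]. The treatment of minimal valuations and the quantifier elimination adapt [14]. The topological argument is that of Sambin and Vaccaro [20]. To bound the number of colours we use a theorem of de Bruijn and Erdős [4], representative families in the style of Monien [18], and Linial's colour reduction [17]. Coding second-order logic by frame validity goes back to Thomason [21]. The additional difficulty here is that the coding formula must be canonical and must come with a prescribed first-order condition.

## 2. Expressions with marks

We work with frames $F=(W,(R_\lambda)_{\lambda\in\Lambda})$ and refer to [3] for standard notions. For $X\subseteq W$, the sets $\Diamond_\lambda X$ and $\Box_\lambda X$ have their usual meaning, and $R_\lambda(X)$ is the set of successors of points of $X$. A formula $\alpha(x)$ is a *local correspondent* of $\varphi$ if, in every frame, $\alpha$ holds exactly at the points where $\varphi$ is valid. The restricted quantifiers $\forall y\triangleright_\lambda x$ and $\exists y\triangleright_\lambda x$ range over $R_\lambda(x)$.

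Besides individual variables $x$ and propositional letters $p$, we use a third kind of variable, called *marks* and written $u,v$.

**Definition 1.** *Expressions* $E$ and *safe expressions* $S$ are given by

$$E::=\top\mid\bot\mid x\mid u\mid E\land E\mid E\lor E\mid\Box_\lambda E\mid{\downarrow}u.E\mid\Diamond_\lambda C\mid R_\lambda(S),$$
$$S::=x\mid R_\lambda(S)\mid S\land C\mid C\land S.$$

Here ${\downarrow}u$ binds $u$, and $C$ ranges over *proper* expressions, those without free marks. *Marked positive formulas* are defined like expressions, with letters in place of individual variables and without $R_\lambda$.

Thus no diamond stands between a mark and its binder. Without marks, our expressions are the quasi-safe expressions of [14], where $\Diamond_\lambda,\Box_\lambda$ are written $R_\lambda^{-1},R_\lambda^\Box$.

A *colouring* $c$ gives a function $c_u$ on $W$ for each mark $u$. We write $[w]_u$ for the class of points with the same $c_u$-value as $w$. An *assignment* $g$ gives a subset of $W$ for each mark. It is a *$c$-assignment* if every $g(u)$ is a class of $c_u$.

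The value $\|E\|_{c,g}\subseteq W$ is defined as follows. Individual variables denote singletons, letters are interpreted by a valuation, the connectives act on sets, and

$$\|u\|_{c,g}=g(u),\qquad w\in\|{\downarrow}u.E\|_{c,g}\iff w\in\|E\|_{c,\,g[u\mapsto[w]_u]}.$$

Values are monotone in $g$ and in the valuation. For proper $E$ we omit $g$.

If no colouring is mentioned we mean the *discrete* one, in which all classes are singletons. Then ${\downarrow}u$ names the current point, and for a proper expression $E$ the statement $y\in E$ is a first-order formula. For example, $x\in\Diamond{\downarrow}u.\Box u$ is (1).

## 3. Bounding the number of colours

**Lemma 2** ([4]). *Suppose that $N(w)\subseteq W\setminus\{w\}$ and $|N(w)|\le\Delta$ for all $w\in W$. Then $W$ can be coloured with $2\Delta+1$ colours so that no point of $N(w)$ has the colour of $w$.*

*Proof.* Join each $w$ to the points of $N(w)$. A subgraph on $k$ vertices has at most $k\Delta$ edges, so it has a vertex of degree at most $2\Delta$. Hence finite subgraphs are $(2\Delta+1)$-colourable by induction. Apply compactness. ∎

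In the rest of this section, $\pi_1,\dots,\pi_s$ are proper marked positive formulas. We assume that no mark is bound twice in this list, and that there are at most $n$ occurrences of marks altogether. Put

$$\Delta=(n+1)^{n+1},\qquad m(n)=4\Delta^2 .$$

**Lemma 3.** *Fix a valuation, a colouring $c$ and a subformula ${\downarrow}u.\pi$ of some $\pi_i$. For every $w$ there is a set $N(w)\subseteq W\setminus[w]_u$ of size at most $\Delta$ such that, for all $c$-assignments $g$,*

$$w\notin\|{\downarrow}u.\pi\|_{c,g}\ \Longrightarrow\ w\notin\|\pi\|_{c,\,g[u\mapsto W\setminus N(w)]}.\tag{2}$$

*Proof.* A *certificate* is a finite set of pairs $(v,z)$, where $v$ is a mark and $z$ a point. An assignment $g$ *avoids* it if $z\notin g(v)$ for all its pairs.

For each subformula $\rho$ we define a family $\mathcal C(\rho,w)$ such that, for all assignments $g$, we have $w\notin\|\rho\|_{c,g}$ iff $g$ avoids some member of $\mathcal C(\rho,w)$. If $\rho$ is proper, take $\{\varnothing\}$ when $\rho$ is false at $w$, and $\varnothing$ otherwise. This covers letters, constants and diamonds. In the other cases:

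- for a mark $v$, take $\{\{(v,w)\}\}$;
- for a conjunction, take the union of the two families;
- for a disjunction, take all unions of a member of one family with a member of the other;
- for $\Box_\lambda\rho$, take the union of the families $\mathcal C(\rho,z)$ with $wR_\lambda z$;
- for ${\downarrow}v.\rho$, take the members of $\mathcal C(\rho,w)$ having no pair $(v,z)$ with $z\in[w]_v$, and delete their $v$-pairs.

Each certificate mentions only free marks of $\rho$. Its size is at most the number of occurrences of marks in $\rho$.

Let $\mathcal D$ consist of the members of $\mathcal C(\pi,w)$ having no pair $(u,z)$ with $z\in[w]_u$. We build a tree of partial $c$-assignments on the free marks of ${\downarrow}u.\pi$, starting from the empty one. At a node $h$, select if possible a member of $\mathcal D$ having no pair $(v,z)$ with $v\in\operatorname{dom}h$ and $z\in h(v)$. For each of its pairs $(v,z)$ with $v\notin\operatorname{dom}h\cup\{u\}$, create the child $h\cup\{v\mapsto[z]_v\}$.

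Depth and branching are at most $n$, so there are at most $(n+1)^n$ nodes. Let $N(w)$ be the set of all $z$ such that $(u,z)$ belongs to a selected certificate. Then $|N(w)|\le\Delta$ and $N(w)\cap[w]_u=\varnothing$.

Suppose that $w\notin\|{\downarrow}u.\pi\|_{c,g}$. Then $g$ avoids some member of $\mathcal D$, apart from its $u$-pairs. Take a deepest node $h\subseteq g$. Some certificate is selected at $h$. Apart from its $u$-pairs, $g$ avoids it, since otherwise a child of $h$ would be contained in $g$. So $g[u\mapsto W\setminus N(w)]$ avoids the whole certificate. ∎

A colouring of a general frame is *admissible* if each $c_u$ has finitely many classes and all of them are admissible.

**Lemma 4.** *(a) For every valuation and colouring $c$ there is a colouring $c'$, with at most $m(n)$ colours for each mark, such that $\|\pi_i\|_{c'}\subseteq\|\pi_i\|_c$ for all $i$.*

*(b) If the valuation and $c$ are admissible in a general frame, then $c'$ can be chosen admissible.*

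*Proof.* We change one function $c_u$ at a time. Let ${\downarrow}u.\pi$ be the subformula binding $u$. Suppose that some sets $N(w)$, of any size, satisfy (2), and that $c'_u(z)\neq c'_u(w)$ whenever $z\in N(w)$. Then the new class of $w$ lies in $W\setminus N(w)$. Since the value of $\pi$ under a given assignment does not depend on $c_u$, we obtain

$$\|{\downarrow}u.\pi\|_{c',g}\subseteq\|{\downarrow}u.\pi\|_{c,g}$$

for all $c$-assignments $g$. When $\pi_i$ is evaluated, the free marks of ${\downarrow}u.\pi$ receive only classes as values. Hence $\|\pi_i\|$ can only shrink. Now (a) follows from Lemmas 2 and 3.

For (b), let $c_u$ have colours $1,\dots,M$, where $M>m(n)$. It suffices to save one colour. Call a set $D$ of colours *adequate* for $w$ if $|D|\le\Delta$, $c_u(w)\notin D$, and (2) holds for all $c$-assignments with $c_u^{-1}(D)$ in place of $N(w)$.

By Lemma 3 and monotonicity, every point has an adequate set. Only finitely many $c$-assignments are relevant, so the points for which a given $D$ is adequate form an admissible set. Let $D(w)$ be the first set adequate for $w$ in some fixed order. The fibres of $w\mapsto D(w)$ are admissible.

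Choose a prime $\ell$ with $\Delta<\ell\le2\Delta$, so that $\ell^2<M$. Take $\ell^2+1$ lines of the affine plane over $\mathbb F_\ell$, together with $M-\ell^2-1$ singletons of new points. These are $M$ subsets $L_1,\dots,L_M$ of a set of size $M-1$. Two lines share at most one point, so no $L_i$ is covered by $\Delta$ of the others. Order the ground set and put

$$c'_u(w)=\min\Big(L_{c_u(w)}\setminus\bigcup_{j\in D(w)}L_j\Big).$$

This colouring is admissible and has at most $M-1$ colours. If $c_u(z)\in D(w)$, then $L_{c_u(z)}$ contains $c'_u(z)$ but not $c'_u(w)$. So the first paragraph applies with $N(w)=c_u^{-1}(D(w))$. ∎

## 4. Chromatic Sahlqvist formulas

As in [14], each letter has a natural number as its *rank*.

**Definition 5.** A *box-formula with head $p$* is obtained from $p$ by the operations $\beta\mapsto\Box_\lambda\beta$ and $\beta\mapsto(\pi\to\beta)$. Here $\pi$ is a proper marked positive formula whose letters have smaller rank than $p$.

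A *template* is a formula $T=\neg A$, where $A$ is built by $\land,\lor,\Diamond_\lambda$ from box-formulas and negations $\neg\pi$ of proper marked positive formulas. The formulas $\pi$ of both kinds are the *components* of $T$. We rename marks so that none is bound twice.

Take fresh letters $q^u_1,\dots,q^u_m$ for each mark $u$. The translation $(\cdot)^{(m)}$ fixes atoms, commutes with the Boolean and modal connectives, and satisfies

$$({\downarrow}u.\pi)^{(m)}=\bigwedge_{i=1}^m\big(q^u_i\to\pi^{(m)}[q^u_i/u]\big).$$

A *chromatic Sahlqvist formula* is a formula $T^{(m)}$, where $T$ is a template with $n$ occurrences of marks and $m\ge m(n)$.

Chromatic Sahlqvist formulas belong to the ordinary modal language. Templates without marks are the generalized Sahlqvist implications. Up to equivalence, templates are closed under $\land,\lor,\Box_\lambda$, so all generalized Sahlqvist formulas are covered. Note that $A$ remains true when the values of its components shrink.

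**Lemma 6.** *If $m\ge m(n)$, then $T$ and $T^{(m)}$ are valid at the same points of every Kripke frame.*

*Proof.* Let $\pi$ be a marked positive formula, and fix any valuation. Give each free mark a singleton value in $\pi$, and any superset of that singleton in $\pi^{(m)}$. Then $\|\pi\|\subseteq\|\pi^{(m)}\|$ by induction on $\pi$. For a binder at $w$, only the conjuncts with $q_i^u$ true at $w$ need checking, and the induction hypothesis applies to them. Hence $A^{(m)}$ implies $A$, and validity of $T$ implies validity of $T^{(m)}$.

Conversely, let $A$ be true at $w$. By Lemma 4(a), it remains true under a colouring with at most $m$ colours for each mark. Interpret $q_i^u$ as the $i$-th class of this colouring of $u$, or as $\varnothing$ if there is no such class. Then $A^{(m)}$ is true at $w$. ∎

A *clause* is a first-order formula

$$\forall x_1\triangleright_{\lambda_1}x_{j(1)}\dots\forall x_k\triangleright_{\lambda_k}x_{j(k)}\ \bigvee_l\ x_{i_l}\in E_l,$$

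where $j(i)<i$ and the $E_l$ are proper expressions in $x_0,\dots,x_k$.

**Lemma 7.** *Every template locally corresponds to a conjunction of clauses, and every conjunction of clauses locally corresponds to a template. Both translations are effective.*

*Proof.* For box-formulas put

$$V_p(X)=X,\qquad V_{\Box_\lambda\beta}(X)=V_\beta(R_\lambda(X)),\qquad V_{\pi\to\beta}(X)=V_\beta(X\land\pi).$$

If $\beta$ has head $p$, induction on $\beta$ shows that for every valuation $\theta$ and every colouring,

$$X\subseteq\|\beta\|\iff V_\beta(X)\subseteq\theta(p).\tag{3}$$

Let $T=\neg A$. Move outward the disjunctions of $A$ that are not inside components, and consider one disjunct. It is described by a finite tree with nodes $x_0,\dots,x_k$. The edges come from diamonds, and the nodes are labelled by box-formulas and formulas $\neg\pi$. The disjunct is true at $w$ iff the nodes can be mapped to points so that $x_0$ goes to $w$, edges are preserved, and all labels are true.

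Define proper expressions by recursion on rank:

$$M_p=\bigvee\{V_\beta(x_i)[M_q/q]_q:\ \beta\text{ is a label of }x_i\text{ with head }p\}.$$

Fix the images of the nodes. By (3), monotonicity and induction on rank, $\theta_{\min}(p)=\|M_p\|$ is the least valuation making the box labels true. The remaining labels are antitone in the valuation. So the disjunct is false at $x_0$ under all valuations iff

$$\forall x_1\triangleright_{\lambda_1}x_{j(1)}\dots\forall x_k\triangleright_{\lambda_k}x_{j(k)}\bigvee_{\neg\pi\text{ labels }x_i}x_i\in\pi[M_p/p]_p.\tag{4}$$

Thus $T$ corresponds to the conjunction of the clauses (4).

Conversely, take a clause. Its prefix determines a tree. For each subexpression $S$ of the form $x_i$ or $R_\lambda(S')$, introduce a letter $p_S$ whose rank is the length of $S$. Let $E^\circ$ result from $E$ by replacing its maximal subexpressions of this form by their letters. Following a fixed derivation of each safe expression, put

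$$B(x_i,\beta)=\beta,\qquad B(R_\lambda(S),\beta)=B(S,\Box_\lambda\beta),$$
$$B(S\land C,\beta)=B(C\land S,\beta)=B(S,C^\circ\to\beta).$$

Attach the box-formula $B(S,p_S)$ to the node at which this recursion ends, and attach $\neg E_l^\circ$ to $x_{i_l}$. By induction on rank, $M_{p_S}$ is $S$ up to the order of conjuncts. So (4) for this labelled tree is the given clause. For several clauses, take the disjunction of the resulting formulas $A$. ∎

Recall that a descriptive frame is a Stone space whose clopen sets are the admissible ones. The operations $\cap,\cup,\Diamond_\lambda,\Box_\lambda,R_\lambda$ preserve closed sets and commute with downward directed intersections of closed sets. This is Esakia's lemma; see [20].

**Lemma 8.** *Let $m\ge m(n)$. If $T^{(m)}$ is true at a point $w$ of a descriptive frame under all admissible valuations, then the clauses (4) hold at $w$.*

*Proof.* Let $\mathcal P$ range over the finite clopen partitions, directed by refinement. We also regard $\mathcal P$ as a colouring, the same for all marks. Write $X_{\mathcal P}\searrow X$ if the sets $X_{\mathcal P}$ are closed, decrease under refinement, and have intersection $X$. The five operations above preserve this convergence.

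Let $[Y]_{\mathcal P}$ be the union of the blocks meeting $Y$. If $X_{\mathcal P}\searrow X$, then also $[X_{\mathcal P}]_{\mathcal P}\searrow X$. Indeed, a point outside $X$ has a clopen neighbourhood missing some $X_{\mathcal P}$.

Suppose that the valuations $\theta_{\mathcal P}$ are admissible and that $\theta_{\mathcal P}(p)\searrow\theta(p)$ for the letters of a marked positive formula $\pi$. Let $g$ assign singletons, and put $g_{\mathcal P}(u)=[g(u)]_{\mathcal P}$. Then

$$\|\pi\|^{\theta_{\mathcal P}}_{\mathcal P,g_{\mathcal P}}\searrow\|\pi\|^\theta_g,\tag{5}$$

where the right side uses the discrete colouring. This follows by induction on $\pi$. For ${\downarrow}u.\rho$, the sets on the left are admissible. Decrease and convergence at a point $z$ follow from the induction hypothesis for $\rho$ and $g[u\mapsto\{z\}]$.

Now let a clause (4) fail at $w$, witnessed by points $x_0=w,x_1,\dots,x_k$. By recursion on rank define

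$$\theta_{\mathcal P}(p)=\Big[\bigcup V_\beta(x_i)\Big]_{\mathcal P}.$$

The union is over the same labels as in $M_p$, and the components are evaluated with $\theta_{\mathcal P}$ and $\mathcal P$.

By (3), all box labels are true under $\theta_{\mathcal P}$ and $\mathcal P$. By (5) and induction on rank, $\theta_{\mathcal P}(p)\searrow\theta_{\min}(p)$. The finitely many labels $\neg\pi$ are true under $\theta_{\min}$. By (5), they are therefore true under $\theta_{\mathcal P}$ and $\mathcal P$ once $\mathcal P$ is fine enough.

So $A$ is true at $w$ under an admissible valuation and an admissible colouring. By Lemma 4(b), we may assume that the colouring has at most $m$ colours for each mark. Interpreting the letters $q_i^u$ by its classes refutes $T^{(m)}$ at $w$. ∎

## 5. Chromatic Kracht formulas

Consider formulas with one free variable, built from atoms by $\land,\lor$ and restricted quantifiers. We assume that no variable is bound twice or is both free and bound.

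A variable is *inherently universal* if it is free, or is bound by a universal quantifier outside the scope of every existential one. If $y$ is bound by $\forall y\triangleright_\lambda z$ or $\exists y\triangleright_\lambda z$, we call $z$ the *parent* of $y$. We call $y$ a *universal descendant* of $z$ if there is a chain $z=z_0,\dots,z_k=y$, with $k\ge0$, in which each $z_{i+1}$ is universally quantified and has parent $z_i$. Nothing is required of $z$ itself.

**Definition 9.** Such a formula is a *chromatic Kracht formula* if each of its atoms has one of the forms

1. $y\in E$, where $E$ is a proper expression whose individual variables are inherently universal;
2. $y=z$, where $y$ is a universal descendant of $z$.

The generalized Kracht formulas of [14] use only atoms of the first form, with $E$ safe and without marks. We can now state the main theorem.

**Theorem 10.** *A first-order formula is a local correspondent of a chromatic Sahlqvist formula iff it is equivalent to a chromatic Kracht formula. The translations between the two classes are effective. The correspondence also holds on descriptive frames, so every chromatic Sahlqvist formula is canonical.*

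**Example 11.** For all sufficiently large $m$, condition (1) corresponds to $\Diamond\bigwedge_{i\le m}(q_i\to\Box q_i)$.

The new equalities can be nested. The condition

$$\exists y\triangleright x\ \forall z\triangleright y\ \forall t\triangleright z\ (t=y\lor t=z)$$

corresponds to

$$\Diamond\bigwedge_{i\le m}\Big(q_i\to\Box\bigwedge_{j\le m}\big(q'_j\to\Box(q_i\lor q'_j)\big)\Big).$$

They can also be mixed with safe expressions. The condition

$$\forall x_1\triangleright_1x\ \exists y\triangleright_2x\ \forall z\triangleright_3y\ \big(z=y\lor z\in R_1(R_2(x_1)\land\Diamond_1x)\big)$$

corresponds to

$$p\land\Diamond_1\Box_2(\Diamond_1p\to\Box_1r)\ \to\ \Diamond_2\bigwedge_{i\le m}\big(q_i\to\Box_3(q_i\lor r)\big).$$

## 6. Proof of the theorem

*Only if.* By Lemmas 6 and 7, a chromatic Sahlqvist formula corresponds to a conjunction of clauses, which is a chromatic Kracht formula. Lemma 8 extends the correspondence to descriptive frames, and canonicity follows.

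*If.* By the same lemmas, it suffices to turn a chromatic Kracht formula into a conjunction of clauses.

We first eliminate, from the inside out, the quantifiers of each maximal subformula beginning with $\exists$. During this process a variable that is not inherently universal may also serve as a mark, denoting its own singleton. Each processed subformula becomes a positive Boolean combination of atoms $y\in E$ with the following property:

> The individual variables of $E$ are inherently universal, and $y$ is a universal descendant of every free mark of $E$.

The original atoms have this property once $y=z$ is written as $y\in z$.

Consider a quantifier on $y\triangleright_\lambda t$ whose scope has been processed. No proper descendant of $y$ remains free in the scope. Hence every atom in which $y$ is free has $y$ on its left side.

For an existential quantifier, put the scope in disjunctive normal form and distribute the quantifier. If $K$ is the conjunction of the atoms of a disjunct that do not involve $y$, then

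$$\exists y\triangleright_\lambda t\,\Big(K\land\bigwedge_i y\in E_i\Big)\ \equiv\ K\land t\in\Diamond_\lambda{\downarrow}y.\bigwedge_iE_i .$$

An existential variable is a universal descendant only of itself. So the expression under the diamond is proper, as Definition 1 requires.

For a universal quantifier, use conjunctive normal form and, dually,

$$\forall y\triangleright_\lambda t\,\Big(K\lor\bigvee_i y\in E_i\Big)\ \equiv\ K\lor t\in\Box_\lambda{\downarrow}y.\bigvee_iE_i .$$

Here $t$ is a universal descendant of each remaining free mark, so the property persists.

At the end only inherently universal variables remain, and all expressions are proper. The result becomes a conjunction of clauses by distributing $\lor$ and $\forall$ over $\land$, moving restricted universal quantifiers out of disjunctions, and renaming variables. ∎

If vacuous binders are dropped, this algorithm sends generalized Kracht formulas to generalized Sahlqvist implications, as in [14].

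## 7. Strictness and sharpness

Call a modal formula *substitutional* if, whenever it is refuted in a frame, it is refuted there by a valuation that is first-order definable with parameters (cf. [2]). Generalized Sahlqvist formulas are substitutional, because their minimal valuations are definable. So are the formulas reduced by Ackermann substitutions, as in the algorithm SQEMA [8].

**Proposition 12.** *Let $\varepsilon(x)$ be the chromatic Kracht formula*

$$\big(\forall x_1\triangleright x\,\forall x_2\triangleright x\ x_1\in x_2\big)\ \lor\ \big(\exists y\triangleright x\,\forall z\triangleright y\ z=y\big).$$

*No set of substitutional formulas defines the class of frames satisfying $\forall x\,\varepsilon$. In particular, $\varepsilon$ is not equivalent to a generalized Kracht formula.*

*Proof.* Let $G$ consist of $\omega$ with the successor relation and a root seeing all of $\omega$. Let $G'$ have one more point $d$, which is seen from the root and sees only itself. Then $\forall x\,\varepsilon$ holds in $G'$ and fails in $G$.

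The definable subsets of $G$ are finite or cofinite. Extend a definable valuation to $G'$ by making a letter true at $d$ iff its value is cofinite. By simultaneous induction on a modal formula:

- its truth set in $G$ is finite or cofinite;
- its truth at the points of $G$ is unchanged in $G'$;
- it is true at $d$ iff its truth set is cofinite.

So every substitutional formula valid in $G'$ is valid in $G$. ∎

We write $\mathrm{ue}\,F$ for the ultrafilter extension of $F$. Every modal formula valid in $\mathrm{ue}\,F$ is valid in $F$ [3].

**Proposition 13.** *Let $\alpha(x)$ consist of a prefix of restricted quantifiers, with pairwise different relations, followed by one equality $y=z$. Let $t$ be the last common ancestor of $y$ and $z$, counting each variable as its own ancestor. Suppose that some ancestor $s$ of $t$ is existentially quantified. Then $\alpha$ is locally modally definable iff one of $y,z$ is a universal descendant of the other.*

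*Proof.* Sufficiency follows from Theorem 10. For necessity we find a frame $F$ such that $\alpha$ fails everywhere in $F$ and holds everywhere in $\mathrm{ue}\,F$. Take $W=\omega$. Make the relation restricting $s$ universal, and make every other relation the identity unless it is specified below. Universal and identity relations remain so in $\mathrm{ue}\,F$.

Suppose that some variable strictly below $t$, on the path to $y$ or to $z$, is existential. Interpret its relation as $<$. Then $\alpha$ says that this relation has a reflexive point. There is none in $F$, while every nonprincipal ultrafilter is one.

Otherwise $t\notin\{y,z\}$, and the two paths begin with different universal quantifiers. Interpret their relations as functions $f,g$ such that $(f,g)$ enumerates the pairs $a<b$. Then $\alpha$ says that $f$ and $g$ agree somewhere, which is false in $F$. For a nonprincipal ultrafilter $\mathcal U$, the ultrafilter corresponding to $\mathcal U\otimes\mathcal U$ has image $\mathcal U$ under both maps. ∎

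These two obstructions are versions of Hughes' condition [13] and of the McKinsey–Lemmon condition [9].

## 8. There is no complete Kracht theorem

We now show that a single equality of the second forbidden kind, in the presence of Kracht conditions, makes modal definability as hard as second-order logic.

**Theorem 14.** *Let $\Lambda\ne\varnothing$. From a sentence $\sigma$ of full second-order logic one can compute a first-order formula $\alpha_\sigma(x)$ and a canonical modal formula $\varphi_\sigma$ such that the following are equivalent:*

1. *$\sigma$ is valid;*
2. *$\alpha_\sigma$ is a local correspondent of $\varphi_\sigma$;*
3. *the class of frames satisfying $\forall x\,\alpha_\sigma$ is definable by a set of modal formulas;*
4. *the class of frames validating $\varphi_\sigma$ is closed under elementary equivalence.*

We may assume that $\sigma$ is relational. Relativize it to a new nonempty unary predicate, and quantify universally over this predicate and all nonlogical symbols. From now on, therefore, $\sigma$ has no nonlogical symbols, and it is valid iff it holds in every infinite set.

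### 8.1. Positive sentences

Let $L$ be a finite signature of unary and binary predicates. A sentence is *positive* if it is built from atoms, $\top$ and $\bot$ by $\land,\lor,\exists,\forall$ and the guarded quantifiers $\forall y(P(y)\to\cdot)$ and $\forall y(zRy\to\cdot)$, where $z$ and $y$ are different variables. We also allow unary function symbols. They can be replaced by their graphs, since totality and functionality are positive.

Consider frames having the binary relations of $L$, a relation $R_P$ for each unary $P\in L$, and a relation $U$. For a point $w$, let $F_w$ be the $L$-structure induced on $U(w)$, with $P$ interpreted by $R_P(w)$.

**Lemma 15.** *From a positive sentence $\chi$ one can compute a chromatic Kracht formula $\kappa(x)$, without marks and with finitely many additional relations, such that:*

*(a) if $\kappa(w)$ holds in $F$, then $U(w)$ is nonempty, contains the sets $R_P(w)$ and is closed under the binary relations of $L$, and $F_w\models\chi$;*

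*(b) for every infinite model $M$ of $\chi$ there is a frame $F\models\forall x\,\kappa$ on the same set with $F_w=M$ for all $w$.*

*Proof.* Let $y_1,\dots,y_r$ be the variables of $\chi$. Add relations $f_1,\dots,f_r$, and a relation $S_\psi$ for each subformula $\psi$, treating guarded quantifiers as primitive.

The formula $\kappa(x)$ says that $U(x)$ contains all $R_P(x)$ and $S_\psi(x)$, and is closed under the $f_i$ and the binary relations of $L$. It says that the $f_i$ are total functions on $U(x)$ and that $S_\chi(x)\ne\varnothing$. Finally, for every $t\in S_\psi(x)$, writing $t_i=f_i(t)$, it requires the following.

- If $\psi$ is atomic, $\top$ or $\bot$, then $\psi(t_1,\dots,t_r)$ holds.
- If $\psi$ is $\psi_1\land\psi_2$ or $\psi_1\lor\psi_2$, then $t$ belongs to both, respectively at least one, of $S_{\psi_1}(x)$ and $S_{\psi_2}(x)$.
- If $\psi=\exists y_i\psi_1$, then some $t'\in S_{\psi_1}(x)$ has $t'_j=t_j$ for all $j\ne i$.
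- If $\psi$ is a universal quantification of $\psi_1$ over $y_i$, then for every $z$ in its range some $t'\in S_{\psi_1}(x)$ has $t'_i=z$ and $t'_j=t_j$ for $j\neq i$. The range is $U(x)$, $R_P(x)$ or $R(t_k)$, according to the guard.

The variables $t,t_j,z$ are inherently universal, so all these conditions have the required form. For (a), induction on $\psi$ shows that $t\in S_\psi(w)$ implies $F_w\models\psi(t_1,\dots,t_r)$.

For (b), let $W$ be the domain of $M$, and let $(f_1,\dots,f_r)$ map $W$ onto $W^r$. Put $U=W\times W$, $R_P=W\times P$ and $S_\psi=W\times\{t:M\models\psi(t_1,\dots,t_r)\}$. ∎

### 8.2. A theory of finite partitions

Take unary predicates $A,B$, binary predicates $\ni,\succ,>,Q$, and unary functions $h,\tau$. Write $|k|=\{a:k\ni a\}$. The sets $|k|$ with $k\prec e$ are called the *classes* of $e$. The elements of $B$ are intended to code finite partitions of $A$. Let $Q(k,a,b)$ abbreviate $\exists z\,(kQz\land hz=a\land\tau z=b)$.

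Let $\chi_\sigma$ be the conjunction of the following statements.

**(A1)** The maps $h,\tau$ send $A$ into $A$, and $(h,\tau)$ maps $A$ onto $A^2$. Any two elements of $A$ are equal or $<$-comparable, and $a<b$ for some $a,b\in A$.

**(A2)** The relation $\prec$ is transitive. Any two $\prec$-predecessors of a point are equal or $\prec$-comparable.

**(A3)** Each $|k|$ is contained in $A$. These sets include $\varnothing$ and are closed under binary unions.

**(A4)** For every $e\in B$, the classes of $e$ cover $A$, and
$$\forall k\prec e\ \exists a\in|k|\ \forall b<a\ \exists k'\prec k\ \ b\in|k'|.$$

**(A5)** For all $e_1,e_2\in B$ there is $e\in B$ each of whose classes is contained in a class of $e_1$ and in a class of $e_2$.

**(A6)** If $Q(k,a,b)$, then $ha=hb$, and $Q(k',\tau a,\tau b)$ for all $k'\prec k$.

**(A7)** For all $k$ and all $e'\in B$ there is $e\in B$ such that
$$\forall l\prec e\ \forall a,b\in|l|\ \exists l'\prec e'\ \exists s,t\in|l'|\ \big(hs=a\land ht=b\land Q(k,\tau s,t)\big).$$

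**(A8)** The following translation of the negation normal form of $\neg\sigma$ holds. Individual quantifiers range over $A$. Each relation variable $X$ becomes an unrestricted individual variable $k_X$. Put $a\mathbin\#b:=a<b\lor b<a$, and replace $a\neq b$ by $a\mathbin\#b$. Replace $X(a_1,\dots,a_r)$ and its negation, respectively, by
$$\exists s\in|k_X|\ \bigwedge_i h\tau^{i-1}s=a_i\qquad\text{and}\qquad\forall s\in|k_X|\ \bigvee_i h\tau^{i-1}s\mathbin\#a_i .$$

All these statements are positive. For (A6), quantify over $z$ with $kQz$ and substitute $hz,\tau z$ for $a,b$.

Define the *trace* of $a$ by $\operatorname{tr}(a)=(ha,h\tau a,h\tau^2a,\dots)$. By (A1), every finite word over $A$ begins the trace of some element of $A$. Suppose that $<$ is irreflexive on $A$ and that the sets $|k|$ are exactly the subsets of $A$. Then $\#$ is inequality on $A$, the sets $|k|$ code all relations on $A$, and (A8) says precisely that $\sigma$ fails in $A$.

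Let $\eta$ be the sentence

$$\exists e\in B\ \forall k\prec e\ \forall a,b\in|k|\ \ a=b .$$

Call a structure *rich* if for every subset $X$ of it there is $e\in B$ each of whose classes is contained in $X$ or disjoint from $X$.

**Lemma 16.** *If $M$ is a rich model of $\chi_\sigma\land\neg\eta$, then $M$ is uncountable and $\sigma$ fails in an infinite set.*

*Proof.* By richness and (A5), for every colouring of $M$ with finitely many colours there is $e\in B$ with monochromatic classes.

*Step 1: no point starts arbitrarily long descending $\prec$-chains, repetitions being allowed.* Suppose that $k$ does. By (A6), $Q(k,a,b)$ then implies $\operatorname{tr}(a)=\operatorname{tr}(b)$.

By Lemma 2, colour $M^\omega$ with three colours so that a sequence and its shift have different colours unless they are equal. Colour the points of $M$ by the colours of their traces. Choose $e'\in B$ with monochromatic classes, and let $e$ be given by (A7) for $k$ and $e'$.

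For $a,b$ in one class of $e$, take $s,t$ as in (A7). Then $\operatorname{tr}(t)=\operatorname{tr}(\tau s)$ is the shift of $\operatorname{tr}(s)$ and has the same colour. So the two traces are equal, and $a=hs=ht=b$. Thus $e$ witnesses $\eta$, a contradiction.

It follows that $\prec$ is well-founded. By (A2), each point has only finitely many predecessors.

*Step 2: $<$ is irreflexive on $A$.* Given $a\in A$, apply richness to $X=\{a\}$ and obtain $e$. Choose a $\prec$-minimal $k\prec e$ with $a\in|k|$. Then $|k|=\{a\}$. If $a<a$, then (A4) gives $k'\prec k$ with $a\in|k'|$. Since $k'\prec e$, this contradicts minimality.

By (A1), $A$ now has at least two elements and maps onto $A^2$. So $A$ is infinite.

*Step 3: every $X\subseteq A$ is of the form $|k|$.* By richness and (A4), $X$ is a union of classes of some $e\in B$. The union is finite by Step 1, so (A3) applies.

Hence $M$ is uncountable, and (A8) says that $\sigma$ fails in $A$. ∎

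**Lemma 17.** *If $\sigma$ fails in an infinite set $A$, then $\chi_\sigma\land\neg\eta$ has a rich model.*

*Proof.* The domain is the disjoint union of $A$ and the set of nonempty finite sequences of subsets of $A$. Let $<$ well-order $A$. Let $(h,\tau)$ be a bijection from $A$ to $A^2$, and let both functions be the identity elsewhere.

For a sequence $k$, let $|k|$ be its last term. For $k\in A$, let $|k|=\varnothing$. Put $k\prec e$ iff both are sequences and $k$ is a proper initial segment of $e$. Let $B$ consist of the sequences $(X_1,\dots,X_n,\varnothing)$, where $X_1,\dots,X_n$ is a partition of $A$ into nonempty sets, listed in increasing order of their least elements.

Let $n(k)$ be the number of predecessors of $k$. Put $kQz$ iff $z\in A$ and the traces of $hz$ and $\tau z$ have the same first $n(k)+1$ terms.

Richness, $\neg\eta$, (A1)–(A6) and (A8) follow directly from these definitions. In (A4), take $a=\min|k|$.

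For (A7) we use the standard colouring argument for arc graphs [11]. Put $N=n(k)+2$. For each word $\mathbf a\in A^N$, choose $s(\mathbf a)\in A$ whose trace begins with $\mathbf a$. Let $c_N(\mathbf a)$ be the class of $e'$ containing $s(\mathbf a)$. For $1\le j<N$ and $\mathbf a\in A^j$, put

$$c_j(\mathbf a)=\{c_{j+1}(\mathbf ab):b\in A\}.$$

Each $c_j$ has finite range. Let $e\in B$ code the partition of $A$ into the fibres of $c_1$.

Suppose that $c_1(a_0)=c_1(a_1)$. If $j<N$ and $c_j(a_0\dots a_{j-1})=c_j(a_1\dots a_j)$, then $c_{j+1}(a_0\dots a_j)$ belongs to this common set. So it equals $c_{j+1}(a_1\dots a_{j+1})$ for some $a_{j+1}$. Continuing in this way, we reach

$$c_N(a_0\dots a_{N-1})=c_N(a_1\dots a_N).$$

The points $s=s(a_0\dots a_{N-1})$ and $t=s(a_1\dots a_N)$ lie in one class of $e'$. They satisfy $hs=a_0$ and $ht=a_1$. The traces of $\tau s$ and $t$ both begin with $a_1\dots a_{N-1}$, so $Q(k,\tau s,t)$ holds. ∎

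### 8.3. Proof of Theorem 14

We first allow finitely many relations. Let $\kappa$ be given by Lemma 15 for $\chi_\sigma$, and let $\widehat\kappa$ be its modal correspondent from Theorem 10. Let $\eta(x)$ be $\eta$ with $B$ replaced by $R_B(x)$. Put

$$\alpha(x)=(U(x)=\varnothing)\lor\big(\kappa(x)\land\eta(x)\big),$$
$$\varphi=\Box_U\bot\lor(\widehat\kappa\land\mu),\qquad\text{where }\ \mu=\Diamond_B\Box_\succ(\Box_\ni p\lor\Box_\ni\neg p).$$

Clearly $\alpha(w)$ implies that $\varphi$ is valid at $w$. If $\kappa(w)$ holds, then $\mu$ is valid at $w$ iff $F_w$ is rich, and $\eta(w)$ holds iff $F_w\models\eta$. This gives the first of three facts.

**(I)** *If $\varphi$ is valid at a point $w$ of a Kripke frame and $\alpha(w)$ fails, then $F_w$ is a rich model of $\chi_\sigma\land\neg\eta$.*

**(II)** *On descriptive frames, $\varphi$ locally corresponds to $\alpha$, whatever $\sigma$ is.*

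To prove (II), let $\varphi$ be true at $w$ under all admissible valuations, with $U(w)\neq\varnothing$. Then $\kappa(w)$ holds by Theorem 10. For a finite clopen partition $\mathcal P$, consider the closed set

$$R_B(w)\cap\Box_\succ\bigcup_{X\in\mathcal P}\Box_\ni X .$$

It is nonempty: apply $\mu$ to each block, and combine the witnesses by (A5). These sets decrease under refinement, so by compactness they have a common point $e$. No clopen set separates two points in one class of $e$. Hence $e$ witnesses $\eta(w)$.

**(III)** *If $\sigma$ is not valid, there is a frame $F$, with $U$ universal, that validates $\varphi$ and refutes $\forall x\,\alpha$.*

This follows from Lemmas 17 and 15(b).

*Reduction to one relation.* Number the relations used above as $R_1,\dots,R_r$, and put $\delta_j=\Diamond^j\top\land\Box^{j+1}\bot$. For a frame $G=(W,R)$, define a frame $G^*$ on $W$ by

$$yR_jz\iff\exists t\,(yRt\ \land\ t\models\Diamond\delta_j\ \land\ tRz\ \land\ z\not\models\delta_j).$$

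Obtain $\alpha_\sigma$ from $\alpha$ by substituting these first-order definitions. Obtain $\varphi_\sigma$ from $\varphi$ by reading $\Box_j\psi$ as $\Box(\Diamond\delta_j\to\Box(\delta_j\lor\psi))$. Then $\alpha_\sigma$ and $\varphi_\sigma$ mean in $G$ what $\alpha$ and $\varphi$ mean in $G^*$. Any other relations indexed by $\Lambda$ are ignored, and are taken to be empty in the frames constructed below.

If $G$ is descriptive, so is $G^*$ with the same admissible sets, because each $R_j$ is composed of $R$ and clopen tests. By (II), $\varphi_\sigma$ corresponds to $\alpha_\sigma$ on descriptive frames. Since $\alpha_\sigma$ implies the validity of $\varphi_\sigma$, the formula $\varphi_\sigma$ is canonical.

By (I) and Lemma 16, statement 1 implies statement 2. Statement 2 clearly implies 3 and 4.

Suppose finally that $\sigma$ is not valid, and take $F$ from (III). Build a frame $G$ from the points of $F$ and a new chain $d_rRd_{r-1}R\dots Rd_0$. For each edge $yR_jz$ of $F$, add a new point $t$ with $yRt$, $tRz$ and $tRd_j$.

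Since $U$ is universal in $F$, every point outside the chain starts an infinite path. So $\delta_j$ holds only at $d_j$. It follows that $G^*$ is $F$ together with isolated points. Hence $G$ validates $\varphi_\sigma$, while $\alpha_\sigma$ fails at some point $w$.

The frame $\mathrm{ue}\,G$ underlies the descriptive frame dual to the full complex algebra of $G$, and this descriptive frame validates $\varphi_\sigma$. So $\mathrm{ue}\,G\models\forall x\,\alpha_\sigma$, although $G\not\models\forall x\,\alpha_\sigma$. Thus statement 3 fails.

Let $H$ be a countable elementary substructure of $G$ containing $w$. Then $\alpha_\sigma(w)$ fails in $H$. By (I) and the uncountability in Lemma 16, $H$ does not validate $\varphi_\sigma$. Thus statement 4 fails. ∎

**Corollary 18.** *Let $\Lambda$ be finite and nonempty.*

*(a) Let $\mathcal K$ be a set of locally modally definable first-order formulas. Suppose that every local correspondent of a canonical formula is equivalent to a member of $\mathcal K$. Then $\mathcal K$ is not recursively enumerable, and is not definable in $n$-th order arithmetic for any $n$.*

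*(b) Local modal definability of first-order formulas is many-one equivalent to validity in full second-order logic.*

*Both statements also hold for sentences and global definability.*

*Proof.* (a) By Theorem 14, $\sigma$ is valid iff $\alpha_\sigma$ is equivalent to a member of $\mathcal K$. So second-order validity is recursively enumerable relative to $\mathcal K$. Truth in $n$-th order arithmetic reduces to second-order validity, and by Tarski's theorem it is not definable in $n$-th order arithmetic.

(b) Theorem 14 gives one reduction. Conversely, $\alpha$ is not locally definable iff there is an infinite set $D$ with the following property: for each modal formula $\psi$, there is a pointed frame on a subset of $D$ where $\alpha$ and the validity of $\psi$ disagree.

This property of $D$ is expressed by a second-order sentence computable from $\alpha$. Indeed, one quantifies over a copy of the standard natural numbers in $D$, codes formulas by numbers, and represents valuations and truth sets by binary relations. The negation of the resulting sentence is valid iff $\alpha$ is locally definable.

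For the global versions, use $\forall x\,\alpha_\sigma$, and frames in place of pointed frames. ∎

## 9. Discussion

1. There is a second-order sentence that is valid iff the continuum hypothesis holds. Theorem 14 therefore gives a first-order sentence about one binary relation that is modally definable iff the continuum hypothesis holds. It also gives a canonical modal formula that is first-order definable under exactly the same condition.

2. By Corollary 18, every decidable class of locally definable conditions, ours included, misses some correspondents of canonical formulas. A weaker form of maximality remains possible. Is every locally definable formula built from equalities by $\land$, $\lor$ and restricted quantifiers with pairwise different relations equivalent to a chromatic Kracht formula? Proposition 13 concerns a single equality, and we leave the general question open.

3. The bound $m(n)$ was chosen to keep the proofs short. Lemma 4 uses $2\Delta+1$ colours for correspondence and $O(\Delta^2)$ colours for canonicity. We do not know whether canonicity really requires more colours than correspondence.
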